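\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theor}{Theorem}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{corol}[theor]{Corollary}
\newtheorem{defin}[theor]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ep}{\epsilon}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\title{Coexistence in the stochastic spatial prisoner's dilemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper examines the spatial prisoner's dilemma of Durrett and Levin, in which hawks (defectors)
and doves (cooperators) migrate on the lattice, suffer from crowding, and give birth or die according
to a game played with nearby individuals. In a well-mixed population, the hawks replace the doves and
then die out. Whether the two types can coexist on the lattice is the last of the nine open problems
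in Durrett's Wald lecture. We prove that they do, in every dimension and for every interaction
neighborhood, when crowding is below an explicit critical value and migration is fast. We also give
conditions under which the doves drive the hawks to extinction. For the game of Durrett and Levin,
these results determine the phase diagram at fast migration, apart from two critical values.
\end{abstract}

\section{Introduction}

To show that both space and the discreteness of individuals can change the outcome of a competition,
Durrett and Levin \cite{DL} compared several models of hawks and doves. When the game is a prisoner's
dilemma, both types die out in the mean-field model, whereas simulations of the particle system show
persistent coexistence. Durrett \cite[Problem 9]{D09} asked for a proof that coexistence can occur.
The earlier rigorous work concerns the limit of infinite migration: Perrut \cite{P} proved a
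hydrodynamic limit over finite time intervals, and Cantrell and Cosner \cite{CC} studied the limiting
equations. The coexistence theory for rapidly stirred systems \cite{DN,D02} does not apply, because it
assumes finitely many states per site. To our knowledge, no stationary distribution with both types
has been constructed for any value of the parameters. The purpose of this paper is to construct one,
and to find the level of crowding at which it disappears.

\subsection*{Model description.}

Each site $x \in \Z^d$ hosts $\xi^1(x)$ hawks and $\xi^2(x)$ doves, and we write $N = \xi^1 + \xi^2$.
Fix a finite set $\Lambda \subset \Z^d$ containing the origin, and let $\ell$ be its cardinality. Let
$f_j(x,\xi)$ be the fraction of type $j$ among all the individuals in $x + \Lambda$. The payoff of
type $i$ at $x$ is $\pi_i = a_{i1} f_1 + a_{i2} f_2$. Each individual of type $i$ at $x$
\begin{enumerate}
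\item jumps at rate $\nu$ to a nearest neighbor chosen uniformly at random,
\item dies from crowding at rate $\kappa N(x)$,
\item gives birth at $x$ to an individual of type $i$ at rate $\pi_i$ if $\pi_i > 0$, and dies at
rate $-\pi_i$ if $\pi_i < 0$.
\end{enumerate}
The process is constructed in Section \ref{sec:fast}. We assume throughout that $\kappa > 0$ and
\[ a_{21} < a_{11} < 0 < a_{22} < a_{12}, \]
so hawks always do better than doves, but cannot live on their own. We put $A = \max |a_{ij}|$. The
example in \cite{DL,D09} is
\begin{equation}\label{eq:DL}
 d = 2, \quad \Lambda = \{-2,\dots,2\}^2, \quad
 a_{11} = -0.6, \quad a_{12} = 0.9, \quad a_{21} = -0.9, \quad a_{22} = 0.7.
\end{equation}

\subsection*{The mean-field approximation.}

In a well-mixed population with densities $u_1, u_2 > 0$ and $w = u_1 + u_2$,
\[ u_i' = u_i \,\big((a_{i1} u_1 + a_{i2} u_2)/w - \kappa w \big). \]
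The derivative of $\log (u_1/u_2)$ is at least $\min (a_{11} - a_{21}, a_{12} - a_{22}) > 0$. Hence
$u_1 / w \to 1$, both growth rates become negative, and the population goes extinct.

This equation ignores the fact that each individual is part of its own neighborhood. As observed in
\cite{DL}, if an individual of type $i$ is added to independent Poisson numbers of hawks and doves
with means $u_1$ and $u_2$ per site, then its expected growth rate is
\begin{equation}\label{eq:F}
 F_i (u_1,u_2) = h(w) \,a_{ii} + (1 - h(w)) \,\frac{a_{i1} u_1 + a_{i2} u_2}{w} - \kappa (1 + w),
 \qquad h(w) = \int_0^1 e^{-\ell w y} \,dy.
\end{equation}
Here $h(w)$ is the mean of $1/(1+Z)$ for $Z$ Poisson with mean $\ell w$. The functions $F_i$ are
smooth on the closed quadrant. Without hawks, $F_2(0,w) = \kappa (v_* - w)$, where
$v_* = a_{22}/\kappa - 1$. Since $h$ decreases from one to zero, we may define $v_c$ and $\kappa_c$ by
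\[ h(v_c) = \frac{a_{12} - a_{22}}{a_{12} - a_{11}} \qquad \hbox{and} \qquad
   \kappa_c = \frac{a_{22}}{1 + v_c}. \]
For $\kappa < a_{22}$, we have $F_1(0,v_*) > 0$ if and only if $\kappa < \kappa_c$. This is the
condition for rare hawks to invade doves in equilibrium.

\subsection*{The stochastic spatial model.}

We use the following terminology.
\begin{defin}
The two types {\bf coexist} if there is a translation invariant stationary distribution concentrated
on configurations with infinitely many hawks and infinitely many doves. The {\bf doves win} if there
is such a distribution with infinitely many doves, while $\sup_x E \,\xi^1_t(x) \to 0$ exponentially
fast from every initial configuration.
\end{defin}
Our first result answers Durrett's question.
\begin{theor}\label{th:coex}
Let $\kappa < \kappa_c$. Then the two types coexist for all $\nu$ sufficiently large.
\end{theor}
Stronger crowding thins out the population, and the hawks then have too few doves to exploit. The next
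result shows that this can reverse the outcome of the game.
\begin{theor}\label{th:doves}
Assume that $\kappa < a_{22}$, that $a_{12} + a_{21} \leq 2 a_{22}$, and that $F_1(0,w) < 0$ for all
$w \in [0,v_*]$. Then the doves win for all $\nu$ sufficiently large.
\end{theor}
For the original game, the two theorems leave no gap.
\begin{corol}
Assume \eqref{eq:DL}, so that $\kappa_c = 0.5385\ldots$ For fixed $\kappa$ and all large $\nu$, the
two types coexist if $\kappa < \kappa_c$, the doves win if $\kappa_c < \kappa < 0.7$, and both types
die out if $\kappa > 0.7$.
\end{corol}
\begin{proof}
The number $y = 25 v_c$ solves $y = 7.5 \,(1 - e^{-y})$, so $y = 7.4958\ldots$ When
$\kappa = \kappa_c$, the concave function $F_1(0,\cdot)$ vanishes at $v_c$, where its slope is
$37.5 \,(1 - (1+y) e^{-y})/y^2 - \kappa_c > 0.1$. It is therefore nonpositive on $[0,v_c]$. Raising
$\kappa$ strictly lowers both this function and $v_*$, so Theorem \ref{th:doves} applies. Finally, let
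$\kappa > a_{22}$. The mean number of individuals per site is bounded at time one by \eqref{eq:mean}
below. The mean number of doves then decays exponentially because $\pi_2 \leq a_{22}$, and so does that
of hawks because $\xi^1(x) \pi_1 \leq a_{12} \sum_{y \in x + \Lambda} \xi^2(y)$.
\end{proof}
A change of time turns these statements into results for any fixed migration rate, with the payoffs
and $\kappa$ multiplied by a small common factor. We do not obtain an explicit bound on $\nu$, and the
behavior for moderate migration remains open.

The process is not attractive, and no dual process is available. Our argument resembles, and borrows terms from, Lanchier's
study of producer-consumer systems \cite{L}, which meets the lack of a dual as follows. At an extreme
value of the parameters, one singles out \emph{breaking points}, where the recent past forces a
one-sided duality relation. These are used to steer a dual path toward a target, and a block
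construction carries the conclusion to nearby parameters. Here the extreme value is $\nu = \infty$, and
the relevant feature of the past is that a type which is rare now has been rare for a long time. This
way of analyzing predator-prey equations is due to Ducrot, Giletti and Matano \cite{DGM} and, in
pointwise form, to Ducrot and Jin \cite{DJ}. The passage from a differential equation to percolation
goes back to \cite{BD,DN}. Because the number of individuals per site is unbounded, our blocks have no
finite range of dependence. We replace it with a joint estimate over many blocks that holds for all
initial configurations (Lemma \ref{lem:joint}).

Sections \ref{sec:pde} and \ref{sec:fast} treat infinite and fast migration, and Sections
\ref{sec:weak} and \ref{sec:strong} prove Theorems \ref{th:coex} and \ref{th:doves}. In all of them,
$\kappa < a_{22}$. We set $I = \{1,2\}$ if $\kappa < \kappa_c$, and $I = \{2\}$ otherwise.

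\section{Infinite migration}\label{sec:pde}

In this section, we show that the types in $I$ spread under the equations
\begin{equation}\label{eq:pde}
 \partial_t u_i = \Delta u_i + u_i F_i(u_1,u_2), \qquad i = 1,2, \quad x \in \R^d.
\end{equation}
Solutions are always nonnegative and classical. We first record a bound of Keller--Osserman type that
requires nothing of the initial data.
\begin{lemma}\label{lem:upper}
Every solution on $(0,S) \times \R^d$ satisfies $w \leq A/\kappa + 1/(\kappa t)$. If
$a_{12} + a_{21} \leq 2 a_{22}$, then it also satisfies $w \leq v_* + 1/(\kappa t)$.
\end{lemma}
\begin{proof}
We have $\partial_t w \leq \Delta w + \kappa w (v - w)$ with $v = A/\kappa$. Under the additional
assumption, \eqref{eq:F} shows that the average payoff is at most $a_{22}$, so we may take $v = v_*$.
For a large constant $C$, the function
\[ v + \frac{1}{\kappa (t - t')} + \frac{C r^2}{(r^2 - |x|^2)^2} \]
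is a supersolution on $(t',S) \times \{|x| < r\}$ that blows up on the parabolic boundary. It therefore
dominates $w$. Now let $t' \to 0$ and $r \to \infty$.
\end{proof}

\subsection*{Breaking points.}

Fix $W < \infty$. For the rest of the section, solutions are defined on some $[0,T] \times \R^d$ and
satisfy $w \leq W$, and constants are uniform over this class. Let $B$ be the Brownian motion with
generator $\Delta$. We call $r \mapsto (t - r, B_r)$ the dual path. For stopping times $\tau \leq t$,
the Feynman--Kac formula gives
\begin{equation}\label{eq:FK}
 u_i(t,x) = E_x \Big[ u_i(t - \tau, B_\tau) \exp \int_0^\tau F_i (u(t-r, B_r)) \,dr \Big].
\end{equation}
This is not a closed duality relation, since the weight depends on the solution. Put
$\beta_2 = F_2(0,0)/2$ and $\beta_1 = F_1(0,v_*)/2$, so that $\beta_i > 0$ for $i \in I$.
\begin{defin}
We say that $(t,x)$ is a breaking point for type $i \in I$ if $F_i(u(t,x)) \geq \beta_i$.
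\end{defin}
\begin{lemma}\label{lem:break}
(a) There are $\theta_2, T_2 > 0$ such that $(t,x)$ is a breaking point for the doves whenever
$t \geq T_2$ and $u_2(t,x) \leq \theta_2$.

(b) Let $\kappa < \kappa_c$ and $\theta > 0$. There are $\theta_1, T_1 > 0$ such that $(t,x)$ is a
breaking point for the hawks whenever $t \geq T_1$, $u_1(t,x) \leq \theta_1$, and
$u_2(r,x) \geq \theta$ for all $r \in [t - T_1, t]$.
\end{lemma}
\begin{proof}
Suppose that one of the statements fails, and take counterexamples with $\theta_i = 1/n$ and
$T_i = n$. Translate $(t,x)$ to $(0,0)$. By interior parabolic estimates, a subsequence converges
locally uniformly to a bounded solution $u$ on $(-\infty,0] \times \R^d$ with $u_i(0,0) = 0$ and
$F_i(u(0,0)) \leq \beta_i$. By \eqref{eq:FK}, $u_i \equiv 0$.

In case (a), we then have $F_1(u) \leq a_{11} < 0$ everywhere, and letting $\tau \to \infty$ in
\eqref{eq:FK} gives $u_1 \equiv 0$. Hence $F_2(u(0,0)) = 2 \beta_2$, a contradiction.

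In case (b), $u_2$ solves $\partial_t u_2 = \Delta u_2 + \kappa u_2 (v_* - u_2)$. Comparison with
spatially constant solutions gives $u_2 \leq v_*$. Since $u_2(r,0) \geq \theta$ and the gradient is
bounded, $u_2(r,\cdot)$ dominates a fixed nonzero bump function for all $r \leq 0$. By Aronson and
Weinberger \cite{AW}, every solution of this equation with nonzero continuous initial data in
$[0,v_*]$ converges locally uniformly to $v_*$. Letting $r \to -\infty$, we get $u_2(0,0) = v_*$, so
$F_1(u(0,0)) = 2 \beta_1$, again a contradiction.
\end{proof}

\subsection*{Selected dual paths.}

Let $Q_R = [-\pi R/2, \pi R/2]^d$. We keep the dual path inside $Q_R$ by giving it a drift toward the
center, and the gain collected at the breaking points pays for this drift.
\begin{lemma}\label{lem:steer}
Let $i \in I$ and $d/R^2 \leq \beta_i/2$. Assume that $u_i(t_1,\cdot) \geq \alpha$ on $Q_R$, and that
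every point of $[t_1,t] \times Q_R$ at which $u_i \leq \theta$ is a breaking point for type $i$. Then
\[ u_i(t,x) \geq 2^{-d/2} \min \big(\theta, \alpha \,e^{\beta_i (t - t_1)/2} \big)
   \quad \hbox{for all } x \in Q_{R/2}. \]
\end{lemma}
\begin{proof}
Let $m$ be the minimum in the statement, and let $\Gamma(x) = \prod_j \cos (x_j/R)$. Stop the dual path
at the first time $\tau$ when it meets $\{u_i \geq \theta\}$, reaches the boundary of $Q_R$, or reaches
time $t_1$. Before $\tau$, it visits only breaking points. In each of the three cases,
$u_i(t - \tau, B_\tau) \,e^{\beta_i \tau/2} \geq m \,\Gamma(B_\tau)$. Since
$e^{dr/R^2} \Gamma(B_r)$ is a martingale, \eqref{eq:FK} gives
\[ u_i(t,x) \geq m \,E_x [e^{\beta_i \tau/2} \,\Gamma(B_\tau)] \geq m \,\Gamma(x)
   \geq 2^{-d/2} m. \qedhere \]
\end{proof}
Fix a smooth function $\chi \geq 0$ with integral one, supported in the unit ball.
\begin{lemma}\label{lem:spread}
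There is $\delta \in (0,1/2]$ such that the following holds for all large $T$. If
$\int u_i(0,x) \chi(x) \,dx \geq \delta$ for all $i \in I$, then $u_i(T,x) \geq 2\delta$ for all
$i \in I$ and $|x| \leq 2$.
\end{lemma}
\begin{proof}
Take $\theta_2, T_2$ from Lemma \ref{lem:break} and, if $1 \in I$, take $\theta_1, T_1$ corresponding
to $\theta = 2^{-d/2} \theta_2$. Choose $\delta$ with $2\delta \leq 2^{-d/2} \theta_i$, and $R \geq 4$
with $d/R^2 \leq \beta_i/2$, for all $i \in I$. Since $F_i$ is bounded, \eqref{eq:FK} shows that
$u_i(t,\cdot) \geq \alpha(t) > 0$ on $Q_{2R}$ for each $t > 0$ and $i \in I$, uniformly over the
solutions under consideration. Lemma \ref{lem:steer}, applied to the doves in $Q_{2R}$ with
$t_1 = T_2$, gives a time $T_3$ after which $u_2 \geq \theta$ on $Q_R$. If $1 \in I$, we apply the same
lemma to the hawks in $Q_R$ with $t_1 = T_3 + T_1$.
\end{proof}

\section{Fast migration}\label{sec:fast}

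We now compare the particle system with \eqref{eq:pde}. After constructing the process, we list the
martingales that measure the difference between the two, and show that they are unlikely to be large in
many places at once. We then show that a trajectory along which they are small is close to a solution.

\subsection*{Construction of the process.}

From a finite configuration, the process is a Markov chain whose size is dominated by a Yule process.
Put $\|\xi\| = \sum_x e^{-|x|} (|\xi^1(x)| + |\xi^2(x)|)$.
\begin{lemma}\label{lem:couple}
Any two finite systems can be coupled so that
$E \|\xi_t - \bar\xi_t\| \leq 2 e^{Ct} \|\xi_0 - \bar\xi_0\|$, where $C$ depends only on the parameters.
\end{lemma}
\begin{proof}
We place the individuals on \emph{carriers}, each of which holds at most one individual of each system.
A carrier is concordant if it holds two individuals of the same type, and discordant otherwise. Let
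$D(x)$ be the number of discordant carriers at $x$, and $D_\Lambda(x)$ their number in $x + \Lambda$.
Initially, we form as many concordant carriers as possible.

Carriers migrate independently and are removed at rate $\kappa$. As in \cite{AS}, each ordered pair of
carriers on the same site merges at rate $\kappa$. In each system, the merged carrier keeps the
individual of the first carrier if there is one, and that of the second otherwise. This produces the
correct death rates from crowding and does not increase $D$.

On concordant carriers, births and deaths due to the game are made simultaneous as often as possible.
If $x + \Lambda$ contains $n$ individuals of the first system, then there are at most $n$ concordant
carriers at $x$, and the two values of $f_1$ differ by at most $2 D_\Lambda(x)/n$. Counting also the
births from discordant carriers, we see that discordant carriers are created at $x$ at rate at most
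$6 A D_\Lambda(x)$. Gronwall's inequality for $E \sum_x e^{-|x|} D_t(x)$ gives the result.
\end{proof}
As in Liggett and Spitzer \cite{LS}, the transition kernels therefore extend uniquely by continuity to
a Markov semigroup $P_t$ on $\{\xi : \|\xi\| < \infty\}$, which maps Lipschitz functions to Lipschitz
functions. This is our process. Unless stated otherwise, we work with finite configurations.

\subsection*{Martingale estimates.}

Write $\nu = 2d \ep^{-2}$ with $\ep \leq 1$, and shrink the lattice to $\ep \Z^d$. Let
$\ip{f}{g} = \ep^d \sum_x f(x) g(x)$, and define norms and convolutions with the same weight $\ep^d$.
The configuration $y \mapsto \xi(x + \ep y)$ on $\Z^d$ is denoted by $\tau_x \xi$. Constants $C$ do not
depend on $\ep$ or on the configuration.

Each individual follows a random walk $X_t$ with generator $\Delta_\ep$. Let
$p_t = \ep^{-d} P_0(X_t = \cdot)$ and
$|\nabla f|(x) = \ep^{-1} \sum_{|e| = 1} |f(x + \ep e) - f(x)|$. We use the standard bounds
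$\ep^d p_t \leq C \ep/\sqrt t$ and $\|\nabla p_t\|_1 \leq C/\sqrt t$. For $t$ in a compact subset of
$(0,\infty)$, we also have $p_t(x) \leq C e^{-2|x|}$, and $p_t$ converges uniformly to the heat kernel.

The population is dominated by a system $\bar N$ of independent branching random walks with birth rate
$A$ and no deaths. Its families are independent, and their sizes are independent of the motion. So, on
bounded time intervals,
\begin{equation}\label{eq:brw}
 E \bar N_t = e^{At} \,p_t * N_0 \qquad \hbox{and} \qquad E \bar N_t^2 \leq C \,(1 + p_t * N_0)^2.
\end{equation}

Let $\phi(x) = \exp (- \sqrt{1 + |x|^2})$, $Y_t = \ip{N_t}{\phi}$ and $Z_t = \ip{N_t^2}{\phi}$. Then
$Y \leq Z$, $Y^2 \leq C Z$ and $|\Delta_\ep \phi| \leq C \phi$. Hence there is a constant
$C_0 \geq 2 \ip{1}{\phi}$ such that
\begin{equation}\label{eq:drift}
 \hbox{the drift of $Y$ is at most} \quad C Y - \kappa Z \leq C_0 - Y - \kappa Z/2.
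\end{equation}
Taking expectations and using $E Z \geq (E Y)^2 / C$, we obtain
\begin{equation}\label{eq:mean}
 E Y_t \leq \max (Y_0, C_0) \qquad \hbox{and} \qquad E Y_1 \leq C.
\end{equation}

Call a pair $\lambda = (\lambda_1,\lambda_2)$ of functions on $\Z^d$ \emph{admissible} if both are
finitely supported with rational values in $[0,1/2]$, and put
$g_\lambda(\zeta) = \prod_{i,y} (1 - \lambda_i(y))^{\zeta^i(y)}$. For $s \in (0,1)$, let
$G = \int_0^s p_r \,dr$ and $H = G + |\nabla G|$. Since $\Delta_\ep G = p_s - p_0$, summation by parts
gives $\|\nabla G\|_2^2 \leq C G(0)$. Also, $\|G\|_1 = s$ and $\|G\|_\infty = G(0)$. Therefore
\begin{equation}\label{eq:kernel}
 \|H\|_1 \leq C \sqrt s, \qquad
 \|G\|_\infty + \ep \|H\|_\infty + \|H\|_2^2 \leq C G(0) \leq C \ep^{1-d}.
\end{equation}
Fix a countable family of nonnegative functions $\psi \in C_c^\infty(\R^d)$ that has dense span and
contains, for each ball, a function equal to one on that ball. For $\psi$ in this family, $\lambda$
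admissible, $s$ rational and $i = 1,2$, we consider the observables
\[ \ip{N}{\phi}, \qquad \ip{\xi^i}{\psi}, \qquad \ep^2 \ip{g_\lambda(\tau_\cdot \xi)}{\psi}, \qquad
   \Phi = \ep^{2d} \sum_{a \neq b} \psi(x_a) \psi(x_b) \,G(x_a - x_b). \]
The last sum is over ordered pairs of distinct individuals of type $i$, with positions $x_a$ and $x_b$.
To each observable we attach the compensated sum of its jumps. For $\Phi$, we omit the jumps caused by
deaths, which are nonpositive. List these martingales as $M^0, M^1, \ldots$, with $M^0$ attached to $Y$.

Fix $K, S < \infty$, on which constants may now depend, and let
\[ \sigma = S \wedge \inf \Big\{t : Y_t + \frac{\kappa}{2} \int_0^t Z_r \,dr \geq K + C_0 S + 2 \Big\}. \]
For $k \geq 1$, let $E(k)$ be the event that $|M^j_t| > 1/k$ for some $j \leq k$ and $t \leq \sigma$.
A trajectory is called \emph{$k$-regular} if $Y_0 \leq K$ and $E(k)$ does not occur. In that case,
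\eqref{eq:drift} shows that $\sigma = S$, and that
\begin{equation}\label{eq:regular}
 \int_0^S Z_t \,dt \leq C \qquad \hbox{and} \qquad Y_t \leq K e^{-t} + C_0 + 2 \quad
 \hbox{for all } t \leq S.
\end{equation}
The second bound holds because $Y - M^0$ has derivative at most $C_0 + 1 - (Y - M^0)$.

For $z \in \Z$, a subscript $z$ denotes translation by $z \ep \lfloor 1/\ep \rfloor e_1$.
\begin{lemma}\label{lem:joint}
Let $k \geq 1$ and $\gamma > 0$. For all small $\ep$, all finite initial configurations and all finite
sets $V \subset \Z$,
\[ P \,(E_z(k) \hbox{ occurs for all } z \in V) \leq \gamma^{|V|}. \]
\end{lemma}
\begin{proof}
Fix $j \leq k$. For a transition made by an individual at $x$, let $q$ be its rate and $J$ the
resulting jump of $M^j$. We claim that, before time $\sigma$,
\begin{equation}\label{eq:jump}
 |J| \leq C \ep \,\phi(x) \qquad \hbox{and} \qquad
 \sum_{\rm transitions} q \,J^2/\phi(x) \leq C \ep Z.
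\end{equation}
Births and deaths at $x$ have total rate at most $C N(x)^2$, and migrations from $x$ have total rate
$2d \ep^{-2} N(x)$. For the first three observables, $|J|$ is at most $C \ep^d \phi(x)$ in the first
case and $C \ep^{d+1} \phi(x)$ in the second, which gives \eqref{eq:jump}.

For $\Phi$, the jump vanishes unless $x$ lies in a fixed compact set. There,
$|J| \leq C \ep^d (G * \psi \xi^i)(x)$ for a birth and $|J| \leq C \ep^{d+1} (H * \psi \xi^i)(x)$ for a
migration. By \eqref{eq:kernel}, both bounds are at most $C \ep Y$, and by the Cauchy--Schwarz
inequality, $(H * \psi \xi^i)^2 \leq C \ep^{1-d} Z$. Births at $x$ have rate at most $A N(x)$, so the
sum in \eqref{eq:jump} is at most $C \ep Y Z$. Since $Y \leq C$ before $\sigma$, the claim follows.

For each $z \in V$, choose an index $j \leq k$ and a sign. Stop $\pm M^j_z$ at $\sigma_z$ or when it
first exceeds $1/k$, and let $M$ be the sum over $z$ of these stopped martingales. Since
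$\sum_z \phi_z \leq C$, the jumps of $M$ are at most $C \ep$. Using
\[ \Big(\sum_z J_z \Big)^2 \leq \Big(\sum_z \phi_z(x) \Big) \sum_z J_z^2 / \phi_z(x) \]
together with \eqref{eq:jump} and the definition of $\sigma$, we see that the predictable quadratic
variation of $M$ is at most $C \ep |V|$. Because $e^y - 1 - y \leq y^2$ for $|y| \leq 1$, the
exponential supermartingale gives $E \exp (M_S / \sqrt\ep) \leq e^{C |V|}$ for small $\ep$. On the
event in the statement, $M_S \geq |V|/k$ for at least one choice of indices and signs. Its probability
is therefore at most $\big(2 (k+1) \exp (C - 1/(k \sqrt \ep)) \big)^{|V|}$.
\end{proof}

\subsection*{Local equilibrium.}

Let $L_0$ be the generator of independent walks on $\Z^d$ that cross each edge at rate one, and let
$L_1 g = \sum_{|e| = 1} (g \circ \tau_e - g)$, where $\tau_e$ is the shift on $\Z^d$. Write
$|\zeta(y)| = \zeta^1(y) + \zeta^2(y)$. The next lemma is a version of a classical fact about
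independent particles \cite{Li}. The case $c = 1$ will be used in Section \ref{sec:strong}.
\begin{lemma}\label{lem:poisson}
Let $c \in \{0,1\}$, and let $\mu$ be a finite measure on $(\N^2)^{\Z^d}$ with
$\sup_y \mu(|\zeta(y)|) < \infty$. Assume that $\mu((L_0 + c L_1) g_\lambda) = 0$ for all admissible
$\lambda$. Then $\mu$ is a mixture of Poisson product measures with constant intensities
$(\rho_1,\rho_2)$.
\end{lemma}
\begin{proof}
The map $\lambda \mapsto \mu(g_\lambda)$ is Lipschitz in $\ell^1$, and $L_0 g_\lambda$ is the
derivative of $g_\lambda$ in the direction of the discrete Laplacian of $\lambda$. By dominated
convergence, the assumption extends to all summable $\lambda$ with values in $[0,1/2]$. Let $X'$ be the
walk on $\Z^d$, let $q_r$ be its kernel, and let $\lambda^r = q_r * \lambda$. The assumption shows that
$E \,\mu(g_{\lambda^r(\cdot - X'_{cr})})$ has derivative zero in $r$. As $r \to \infty$, we have
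$\sup \lambda^r_i \to 0$ and $\lambda_i^r - |\lambda_i| q_r \to 0$ in $\ell^1$, where
$|\lambda_i| = \sum_y \lambda_i(y)$. Hence
\[ \mu(g_\lambda) = \lim_{r \to \infty} E \,\mu \big(e^{- |\lambda_1| \rho_1^r - |\lambda_2| \rho_2^r} \big),
   \qquad \rho_i^r = \sum_y q_r(y - X'_{cr}) \,\zeta^i(y). \]
The $\rho_i^r$ have bounded means, so their joint laws converge along a subsequence. Thus $\mu$ has the
generating functional of a Poisson mixture.
\end{proof}
\begin{lemma}\label{lem:limit}
For each $k$, let $\ep_k \leq 1/k$, and take a $k$-regular trajectory of the system with $\ep = \ep_k$.
There is a solution $u$ of \eqref{eq:pde} on $(0,S) \times \R^d$ such that, along a subsequence, the
measures $\ip{\xi^i_t}{\cdot}$ converge vaguely to $u_i(t,x) \,dx$ for every $t \in (0,S)$.
\end{lemma}
\begin{proof}
Every martingale in our list tends to zero uniformly on $[0,S]$. We pass to subsequences freely.

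\emph{Step 1: macroscopic densities.} Let $R_i = \xi^i (\pi_i - \kappa N)$. Then
\begin{equation}\label{eq:dynkin}
 \ip{\xi^i_t}{\psi} = \ip{\xi^i_0}{\psi} +
 \int_0^t \big(\ip{\xi^i_r}{\Delta_\ep \psi} + \ip{R_i(\xi_r)}{\psi} \big) \,dr + M_t.
\end{equation}
By \eqref{eq:regular}, the integral has bounded variation uniformly in $k$. Helly's theorem gives vague
convergence for every $t$. By \eqref{eq:regular} again, the limits have densities $u_i(t,x)$ for almost
every $t$, and these are locally square integrable in $(t,x)$.

\emph{Step 2: local laws.} This is a form of the one-block estimate \cite{GPV}. By \eqref{eq:regular},
the measures $dt \;\ep^d \sum_x \delta_x \otimes \delta_{\tau_x \xi_t}$ converge, locally in $x$, to a
measure $dt \,dx \,\mu_{t,x}(d\zeta)$. The second moment bound makes local functions of linear growth
uniformly integrable. In particular, $\mu_{t,x}(\zeta^i(y)) = u_i(t,x)$ for all $y$. The third
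observable is $O(\ep^2)$, and its drift is
$\ip{(L_0 g_\lambda)(\tau_\cdot \xi)}{\psi} + O(\ep^2 Z)$. Hence $\mu_{t,x}(L_0 g_\lambda) = 0$ for
almost every $(t,x)$. By Lemma \ref{lem:poisson}, $\mu_{t,x}$ is a Poisson mixture, and its random
intensity $\rho_i$ has mean $u_i(t,x)$.

\emph{Step 3: the intensities are not random.} We use the pair observable $\Phi$; see \cite{HR} for a
similar device. Migration applies $\Delta_\ep$ to each variable of $\psi(x) \psi(y) G(x-y)$. The result
is $2 \psi(x) \psi(y) (p_s - p_0)(x-y)$, plus a compactly supported remainder bounded by $C H(x-y)$. By
Young's inequality and \eqref{eq:kernel}, the remainder contributes at most $C \sqrt s \,Z$ to the
drift. Likewise, births contribute at most $C s Z$, and $0 \leq \Phi \leq C s Z$. The drift of $\Phi$
due to migrations and births is therefore at most
\[ 2 \ip{\psi \xi^i}{p_s * \psi \xi^i} - 2 \ip{\xi^i (\xi^i - 1)}{\psi^2} + C \sqrt s \,Z, \]
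where $C$ does not depend on $s$, and deaths only decrease $\Phi$. Integrate against a nonnegative
$\omega \in C_c^1(0,S)$, and let $k \to \infty$ and then $s \to 0$. Since $p_s$ converges uniformly to
the heat kernel, which is a contraction of $L^2$, we obtain
\[ \limsup_{k \to \infty} \int \omega(t) \,\ip{\xi^i_t (\xi^i_t - 1)}{\psi^2} \,dt
   \ \leq \ \iint \omega \psi^2 u_i^2 \,dx \,dt. \]
By Fatou's lemma, the corresponding lower limit is at least
$\iint \omega \psi^2 \mu_{t,x}(\rho_i^2) \,dx \,dt$. By Jensen's inequality,
$\mu_{t,x}(\rho_i^2) \geq u_i^2$. All these inequalities are thus equalities. It follows that
$\rho_i = u_i(t,x)$ almost surely. It also follows that the second moments converge, so $N^2$ is
uniformly integrable on compact subsets of $(0,S) \times \R^d$.

\emph{Step 4: the equation.} We have $|R_i| \leq C N^2$, and the Poisson mean of $R_i$ is $u_i F_i(u)$
by \eqref{eq:F}. We can therefore pass to the limit in \eqref{eq:dynkin} between any two times in
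$(0,S)$. The limiting measures are vaguely continuous in time, and $u$ solves \eqref{eq:pde} in the
sense of distributions. The sum $w$ is a nonnegative, locally integrable subsolution of
$\partial_t w = \Delta w + A w$, so it is locally bounded by the parabolic mean value inequality.
Interior regularity then shows that $u$ is classical. By continuity, it is the density of the limit at
every time.
\end{proof}

\section{Weak crowding}\label{sec:weak}

Here we construct, for large $\nu$, a translation invariant stationary distribution with infinitely
many individuals of each type in $I$. This proves Theorem \ref{th:coex}, as well as the survival of the
doves in Theorem \ref{th:doves}. The argument transfers Lemma \ref{lem:spread} to the particle system
through a line of blocks.

\subsection*{Block construction.}

Start with one hawk and one dove at each site of a finite box containing the unit ball. By
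\eqref{eq:brw}, $E Z_t \leq C$ for $t \leq 1$, so \eqref{eq:dynkin} gives
\[ E \,|\ip{\xi^i_t}{\chi} - \ip{1}{\chi}| \leq C t + C \ep^{d/2}. \]
We can thus fix $t_0 \in (0,1)$ such that, for all small $\ep$ and all such boxes,
\begin{equation}\label{eq:start}
 P \,(\ip{\xi^i_{t_0}}{\chi} \geq 1/2 \hbox{ for } i = 1,2) \geq 3/4.
\end{equation}
Let $K = e \,(C_0 + 3)$ and $W = A/\kappa + 1/(\kappa t_0)$. Take $\delta$ and $T \geq \log K$ from
Lemma \ref{lem:spread}, and let $S = T + 1 \leq 2T$. We call $(z,n) \in \Z \times \N$ \emph{good} if
\[ \ip{N_{nT}}{\phi_z} \leq K \qquad \hbox{and} \qquad
   \ip{\xi^i_{nT + t_0}}{\chi_z} \geq \delta \quad \hbox{for all } i \in I. \]
We call it \emph{closed} if it is good but at least one of the sites $(z \pm 1, n + 1)$ is not.
\begin{lemma}\label{lem:closed}
Let $\gamma \in (0,1)$. For all small $\ep$, any $m$ given sites are all closed with probability at
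most $\gamma^{m/2}$.
\end{lemma}
\begin{proof}
We first show that there is $k$ such that $(0,0)$ is not closed on any $k$-regular trajectory with
$\ep \leq 1/k$. Otherwise, take a counterexample for each $k$, and let $u$ be a limit given by Lemma
\ref{lem:limit}. By Lemma \ref{lem:upper}, Lemma \ref{lem:spread} applies to $u(t_0 + \cdot)$. Along
the subsequence, $\ip{\xi^i_{T + t_0}}{\chi_{\pm 1}}$ therefore has a limit of at least $2\delta$ for
all $i \in I$. Moreover, $\phi_{\pm 1} \leq e \phi$, so \eqref{eq:regular} gives
$\ip{N_T}{\phi_{\pm 1}} \leq K$. Both sites $(\pm 1, 1)$ are then good for large $k$, a contradiction.

Consequently, if $(z,n)$ is closed, then $E_z(k)$ occurs for the process restarted at time $nT$. This
event is determined by time $(n+2) T$. Among the $m$ sites, at least half have levels $n$ of the same
parity. We apply Lemma \ref{lem:joint} and the Markov property to these levels in turn.
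\end{proof}
\begin{lemma}\label{lem:contour}
For all small $\ep$ and all $n$, the site $(0,2n)$ is good with probability at least $1/2$.
\end{lemma}
\begin{proof}
By \eqref{eq:start}, $(0,0)$ is good with probability at least $3/4$. We now use a standard contour
argument. Identify the point $(i,j)$ of the square $\{0,\dots,n\}^2$ with the site $(i - j, i + j)$,
and suppose that $(0,0)$ is good while the corner $(n,n)$ is not. Then a self-avoiding dual path crosses
the square from the left or top side to the bottom or right side, with a good site on its right and a
site that is not good on its left at every step.

Each step to the east or south has a closed site on its right, and each closed site is counted at most
twice. These steps increase $i - j$ by one and the other steps decrease it by one, while $i - j$ is
negative at the start and positive at the end. A path with $m$ steps thus passes at least $m/4$ closed
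sites, and has at most $2m$ possible starting points. By Lemma \ref{lem:closed}, such a path exists
with probability at most $\sum_{m \geq 1} 2m \,3^m \gamma^{m/8}$, which is less than $1/4$ for small
$\gamma$.
\end{proof}

\subsection*{The stationary distribution.}

Fix a small $\ep$, and let the initial box increase to the whole lattice. By Lemma \ref{lem:couple}, we
obtain a translation invariant process in which, at each time $2nT + t_0$, the unit ball contains all
the types in $I$ with probability at least $1/2$. By \eqref{eq:mean}, the mean number of individuals
per site is bounded in time. Let $\mu'$ be a weak limit point of the Ces\`aro averages of the laws at
these times.

If $f$ is bounded and local, then $P_{2T} f$ is bounded and Lipschitz. It is thus approximated by local
functions in $L^1$, uniformly over our laws. Hence $\mu' P_{2T} = \mu'$, and
$\mu = (2T)^{-1} \int_0^{2T} \mu' P_t \,dt$ is stationary and translation invariant.

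Let $\Omega$ be the set of configurations that contain all the types in $I$. Its complement is
absorbing, so $\mu' P_t(\Omega)$ is nonincreasing in $t$. Being periodic, it is constant, and
$\mu(\Omega) \geq 1/2$. For the same reason, the restriction of $\mu$ to the complement of $\Omega$ is
stationary, and therefore so is $\mu(\,\cdot \mid \Omega)$. By translation invariance, each type in $I$
has infinitely many individuals under this distribution. Theorem \ref{th:coex} follows.

\section{Strong crowding}\label{sec:strong}

It remains to prove that the hawks die out under the assumptions of Theorem \ref{th:doves}. We mark one
hawk and let $\mathcal D_t$ be its family at time $t$, which consists of its living descendants and of
the hawk itself if it is alive. The goal is to show that $m(t) = E |\mathcal D_t|$ falls below one in
any environment. We begin with a short time interval and an environment of low density.

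The function $F_1(0,w) = a_{12} - (a_{12} - a_{11}) h(w) - \kappa (1 + w)$ is concave, and it is
negative on $[0,v_*]$. There are thus $c_0 \in \R$, $c_1 \geq 0$ and $v > v_*$ such that
\[ F_1(0,w) \leq c_0 + c_1 w \quad \hbox{for all } w \geq 0, \qquad c_0 + c_1 v < 0. \]
Indeed, take the tangent at $v_*$ if its slope is positive, and the horizontal line through the maximum
otherwise. We can then fix a small $s > 0$ such that
\[ q = e^{c_0 s} + c_1 v \int_0^s e^{c_0 (s - t) + 2At} \,dt < 1. \]
\begin{lemma}\label{lem:step}
Let $\ep \to 0$ along a sequence of initial configurations for which $Y_0$ and the position of the
marked hawk are bounded, and $\ip{N_0}{\cdot}$ converges vaguely to a measure bounded by $v \,dx$. Then
$\limsup m(s) \leq q$.
\end{lemma}
\begin{proof}
For $a \in \mathcal D_t$, let $\zeta_a$ be the configuration of all the other individuals, seen from
$a$. Since $a$ is itself a hawk, its birth rate minus its death rate is at most $b(\zeta_a)$, where
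\[ b(\zeta) = a_{12} - \frac{a_{12} - a_{11}}{1 + \sum_{y \in \Lambda} |\zeta(y)|}
   - \kappa \,(1 + |\zeta(0)|). \]
The Poisson mean of $b$ is $F_1(0, \rho_1 + \rho_2)$. Fix $t' \in (0,s)$ and define the finite measure
\[ \mu_\ep = \int_{t'}^s e^{c_0 (s - t)} \,E \sum_{a \in \mathcal D_t} \delta_{\zeta_a} \,dt. \]
Differentiating $e^{c_0 (s - t)} m(t)$ and using $m(t') \leq e^{At'}$, we get
\begin{equation}\label{eq:family}
 m(s) \leq e^{c_0 (s - t') + At'} + \mu_\ep (b - c_0).
\end{equation}

To bound the moments of $\mu_\ep$, we use the dominating branching random walks, in which the marked
family is independent of the others. Let $x_0$ be the initial position of the marked hawk. For
$y \in \Z^d$ and $t \in [t',s]$,
\[ E \sum_{a \in \mathcal D_t} |\zeta_a(y)| \leq e^{2At} (p_{2t} * N_0)(x_0 + \ep y)
   + C \int_0^t \ep^d p_{2r}(\ep y) \,dr. \]
The second term counts pairs within the marked family, and is $O(\ep)$. The first has upper limit at
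most $v e^{2At}$, uniformly in $t$, by the local limit theorem and the bound on $Y_0$. Also,
$p_t * N_0 \leq C/\phi$, and the walk has bounded exponential moments. So \eqref{eq:brw} shows that
$\mu_\ep(|\zeta(y)|^2)$ is bounded for each $y$. Every subsequential limit $\mu$ of $\mu_\ep$ thus
satisfies
\[ \sup_y \mu(|\zeta(y)|) \leq v \int_0^s e^{c_0 (s - t) + 2At} \,dt. \]

Now apply Dynkin's formula to $\ep^2 e^{c_0 (s-t)} \sum_{a \in \mathcal D_t} g_\lambda(\zeta_a)$ on
$[t',s]$. Migration contributes $\mu_\ep((L_0 + L_1) g_\lambda)$. The boundary terms and the time
derivative are $O(\ep^2)$, and so is the contribution of births and deaths, by the second moment bound.
Hence $\mu((L_0 + L_1) g_\lambda) = 0$, and $\mu$ is a Poisson mixture by Lemma \ref{lem:poisson}. Along
the subsequence, it follows that
\[ \lim \mu_\ep(b - c_0) = \mu(b - c_0) \leq c_1 \,\mu(|\zeta(0)|). \]
We insert this in \eqref{eq:family} and let $t' \to 0$.
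\end{proof}
\begin{lemma}\label{lem:half}
There is $T$ such that $m(T) \leq 1/2$ for all small $\ep$, all finite initial configurations and all
choices of the marked hawk.
\end{lemma}
\begin{proof}
We may assume that the marked hawk starts at the origin. Fix $q' \in (q,1)$, then $t_1 > 1$ with
$v_* + 1/(\kappa (t_1 - 1)) \leq v$, and then $n$ with $e^{A t_1} (q')^n \leq 1/4$. Put $T = t_1 + ns$.
At a time $t = t_1 + js$ with $0 \leq j < n$, call a hawk \emph{favored} if, given the current
configuration, the expected size at time $t + s$ of the family that it founds exceeds $q'$. If $n_t$ is
the expected number of favored members of $\mathcal D_t$, then
\begin{equation}\label{eq:iterate}
 m(t + s) \leq q' m(t) + e^{As} n_t.
\end{equation}

Fix $K$ and $R$, let $S = T$, and restart the process at time one. There is $k$ such that, if
$\ep \leq 1/k$ and the restarted trajectory is $k$-regular, then no hawk in $\{|x| \leq R\}$ is favored
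at any of our $n$ times. Otherwise, a sequence of counterexamples would satisfy the assumptions of
Lemma \ref{lem:step} at one of these times, by Lemmas \ref{lem:limit} and \ref{lem:upper} and by
\eqref{eq:regular}, and would contradict its conclusion.

By \eqref{eq:mean} and Lemma \ref{lem:joint}, the restarted trajectory fails to be $k$-regular with
probability at most $C/K + \gamma$ when $\ep$ is small. Since $|\mathcal D_t|$ is dominated by a Yule
process, the Cauchy--Schwarz inequality gives
\[ n_t \leq C \,(1/K + \gamma)^{1/2} + e^{AT} P_0(|X_t| > R), \]
where $C$ does not depend on $K$, $R$ or $\gamma$. The right-hand side can be made as small as we wish.
Iterating \eqref{eq:iterate} from $m(t_1) \leq e^{A t_1}$ then yields $m(T) \leq 1/2$.
\end{proof}
Fix a small $\ep$. For a marked hawk at the origin and $\alpha > 0$ small enough, Lemma \ref{lem:half}
gives
\[ E \sum_{a \in \mathcal D_T} e^{\alpha |x_a|}
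   \leq 1/2 + e^{AT} E_0 \,(e^{\alpha |X_T|} - 1) \leq 3/4. \]
Therefore $E \sum_x e^{-\alpha |x|} \xi^1_t(x)$ is multiplied by at most $3/4$ over each time interval
of length $T$. Over shorter intervals, it is multiplied by at most a constant, by comparison with the
branching random walks. At time one, it is bounded uniformly in the initial configuration, by
\eqref{eq:mean} and its translates. Hence $\sup_x E \,\xi^1_t(x)$ decays exponentially, uniformly over
finite initial configurations. By Lemma \ref{lem:couple}, the same holds for all initial
configurations. Together with the stationary distribution of Section \ref{sec:weak}, this proves
Theorem \ref{th:doves}.

\end{document}
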